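\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title[Parabolic systems with non-standard growth]{Energy bounds and higher differentiability for parabolic systems with non-standard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study local solutions of parabolic systems
\begin{equation*}
\partial_tu=\dv\partial f(Du)\quad\mbox{with}\quad u:\Omega\times(0,T)\to\R^N,\ \Omega\subset\R^n,
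\end{equation*}
where $f$ is convex, doubling and of $(p,q)$-growth, $p\geq2$. We prove that the spatial energy is locally bounded in time if $\frac qp<1+\frac2{n-1}$, and that this fails above the threshold. Under the usual ellipticity conditions we deduce $Du\in L^q_{\rm loc}$ for $\frac qp\leq1+\frac2n$. We also obtain higher differentiability, in the optimal range $\frac qp<1+\frac2{n-1}$ for integrands of Legendre growth and in a slightly smaller range in general. Previous results for systems required the additive bound $q<p+\min\{1,\frac4n\}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of solutions to
\begin{equation}\label{eq}
\partial_tu=\dv\partial f(Du)\qquad\mbox{in }\Omega_T:=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^n$, $n\geq2$, is open and $u:\Omega_T\to\R^N$, $N\geq1$. No initial or boundary condition is imposed. Throughout, $2\leq p<q<\infty$ and $q':=\frac q{q-1}$. The basic hypothesis on the integrand is

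\begin{assumption}\label{ass:1}
The function $f\in C^1(\R^{N\times n})$ is convex, $f(0)=0$, and for some $0<\nu\leq L<\infty$ and all $z\in\R^{N\times n}$
\begin{equation}\label{growth}
\begin{cases}
\nu|z|^p\leq f(z)\leq L(1+|z|^q),\\
f(2z)+f(-2z)\leq L(1+f(z)).
\end{cases}
\end{equation}
\end{assumption}

The second line is the doubling condition. It holds for the standard anisotropic examples, such as
\begin{equation}\label{model}
f(z)=|z|^p+\sum_{i=1}^n|ze_i|^{q_i},\qquad p\leq q_i\leq q.
\end{equation}
For statements on second derivatives we need

\begin{assumption}\label{ass:2}
Assumption~\ref{ass:1} holds, $f\in C^2(\R^{N\times n})$, and for all $z,\xi\in\R^{N\times n}$
\begin{equation}\label{hessian}
\nu|z|^{p-2}|\xi|^2\leq\langle\partial^2f(z)\xi,\xi\rangle\leq L(1+|z|)^{q-2}|\xi|^2.
\end{equation}
\end{assumption}

The regularity theory for $(p,q)$-growth goes back to Marcellini \cite{Mar89,Mar91}. Finite energy gives only $Du\in L^p$, and the first task is to improve on this. For integrands of $(p,q)$-growth that satisfy \eqref{hessian}, doubling or not, the following is known.
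\begin{itemize}
\item[(A)] Stationary case. Local minimizers belong to $W^{1,q}_{\rm loc}$ if $\frac qp<1+\frac2n$, by Esposito, Leonetti and Mingione \cite{ELM99}. For $n\geq3$, Sch\"affner \cite{Sch21} extended this to $\frac qp<1+\frac2{n-1}$; see \cite{BS20} for $N=1$.
\item[(B)] Parabolic case. B\"ogelein, Duzaar and Marcellini \cite{BDM13a} obtained $Du\in L^q_{\rm loc}$ for variational solutions of \eqref{eq} under the condition $q<p+\min\{1,\frac4n\}$.
\end{itemize}
The admissible gap $q-p$ is proportional to $p$ in (A), but it does not exceed $\frac4n$ in (B). Additive restrictions of the same kind appear in \cite{BDM13b,DF20,Sin16,Str26}. They have a common origin. The differentiated system controls $Du$ in $L^\infty_tL^2_x$ rather than in $L^\infty_tL^p_x$, and the parabolic Sobolev inequality then leads to the exponent $p+\frac4n$. This happens already for $p=q$, see \cite{DMS11}, and the gain $\frac4n$ is commonly regarded as the natural one, see e.g.\ \cite{Oh26}. The question addressed here is whether the additive gap reflects the behavior of solutions and, if it does not, what the correct threshold is. We work with the following class of solutions.

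\begin{definition}
A map $u\in L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(\Omega,\R^N))$ is a finite energy solution of \eqref{eq} if $f(Du)\in L^1_{\rm loc}(\Omega_T)$ and \eqref{eq} holds in the sense of distributions.
\end{definition}

The definition is meaningful, since $\partial f(Du)\in L^{q'}_{\rm loc}$ by Lemma~\ref{L:convex} below. We write $Q_R(x_0,t_0):=B_R(x_0)\times(t_0-R^2,t_0)$ and $Q_R:=Q_R(0,0)$. Our first result supplies the missing $L^\infty_tL^p_x$-bound. It needs no information on $\partial^2f$.

\begin{theorem}\label{T:1}
Suppose that Assumption~\ref{ass:1} holds with
\begin{equation}\label{gap}
\frac qp<1+\frac2{n-1}.
\end{equation}
There exist $\chi=\chi(n,p,q)$ and $c=c(n,N,p,q,\nu,L)$ such that every finite energy solution $u$ of \eqref{eq} satisfies, for all $Q_R(x_0,t_0)\Subset\Omega_T$,
\begin{equation}\label{est:T1}
\esssup_{t_0-R^2/4<t<t_0}\ \fint_{B_{R/2}(x_0)}f(Du(x,t))\,dx\leq c\biggl(1+\fint_{Q_R(x_0,t_0)}f(Du)\biggr)^\chi.
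\end{equation}
\end{theorem}

For time-independent boundary values, a bound of this type is the regularizing effect of convex gradient flows \cite{Bre73}; see \cite{FS15} for finer time regularity under standard growth. The point of \eqref{est:T1} is that it is purely local. With $V(z):=|z|^{\frac{p-2}2}z$, it leads to

\begin{theorem}\label{T:2}
Suppose that Assumption~\ref{ass:2} holds, together with one of the following conditions:
\begin{itemize}
\item[(a)] $\displaystyle\frac qp<1+\frac2{n-2+q'}$;
\item[(b)] \eqref{gap} holds and
\begin{equation}\label{legendre}
|\partial^2f(z)|\leq L(1+|\partial f(z)|)^{\frac{q-2}{q-1}}\qquad\mbox{for all }z\in\R^{N\times n}.
\end{equation}
\end{itemize}
Let $u$ be a finite energy solution of \eqref{eq}. Then $V(Du)\in L^2_{\rm loc}(0,T;W^{1,2}_{\rm loc}(\Omega))$, and there exist $\chi=\chi(n,p,q)$ and $c=c(n,N,p,q,\nu,L)$ such that for all $Q_R(x_0,t_0)\Subset\Omega_T$
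\begin{equation}\label{est:T2}
\fint_{Q_{R/2}(x_0,t_0)}\Bigl(R^2|DV(Du)|^2+|Du|^{p(1+\frac2n)}\Bigr)\leq c\biggl(1+\fint_{Q_R(x_0,t_0)}f(Du)\biggr)^\chi.
\end{equation}
\end{theorem}

Condition \eqref{legendre} is the Legendre growth condition of De Filippis, Koch and Kristensen \cite{DKK24}. It is satisfied by \eqref{model}. We record two consequences of Theorem~\ref{T:2}.
\begin{itemize}
\item[(i)] (Higher integrability). Since $q'<2$, condition (a) holds whenever $\frac qp\leq1+\frac2n$, and then $Du\in L^q_{\rm loc}$. So, for doubling integrands, the elliptic range of \cite{ELM99} carries over to parabolic systems. For $n=3$ this replaces $q<p+1$ by $q\leq\frac53p$.
\item[(ii)] (Standard growth). If $f$ has standard $p$-growth, doubling is automatic and we may take $q$ close to $p$. For systems of the form \eqref{eq}, the exponent $p+\frac4n$ thus improves to $p+\frac{2p}n$.
\end{itemize}

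The threshold \eqref{gap} cannot be raised in Theorem~\ref{T:1} or in Theorem~\ref{T:2}(b). We show this with an integrand of the type used in the elliptic counterexamples of \cite{Gia87,Mar91}.

\begin{theorem}\label{T:3}
Let $N=1$ and $\frac qp>1+\frac2{n-1}$. There is an integrand satisfying Assumption~\ref{ass:2} and \eqref{legendre}, and a finite energy solution $u$ in $(-1,1)^n\times(-1,1)$, such that in every cylinder $Q_\rho$, $\rho\in(0,1)$,
\begin{equation*}
Du\notin L^\infty_tL^p_x,\qquad V(Du)\notin L^2_tW^{1,2}_x,\qquad Du\notin L^{p(1+\frac2n)}.
\end{equation*}
\end{theorem}

Several questions remain open. Without \eqref{legendre}, condition (a) falls short of \eqref{gap}, although it covers all $q\leq p+\frac{2p}{n-1}-\frac4{(n-1)^2}$. We do not prove $Du\in L^q_{\rm loc}$ for $\frac qp>1+\frac2n$, and we do not treat equality in \eqref{gap}. Finally, doubling is not assumed in (B), and we do not know whether it can be removed here.

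\smallskip

We close with an outline of the proof of Theorem~\ref{T:1}. Convexity implies that the mean energy over the second half of a time interval $I$ is at most the mean energy over $I$, up to an error produced by a spatial cut-off function $\eta$. We show that the relative error is bounded by a positive power of $|I|$, so that the inequality can be iterated over dyadic intervals. The error involves $\iint|u-u_I|^q|\nabla\eta|$, where $u_I$ is the time average. To reach \eqref{gap} we choose $\eta$ depending on $u$ and use Sobolev inequalities on spheres, a technique of Bella and Sch\"affner \cite{BS20,BS21} that was applied to elliptic systems in \cite{Sch21}. The parabolic setting brings a new difficulty: the good spheres may change with time, while $\eta$ should not. We deal with it by expanding $u$ in a Haar series in time. The system bounds the sum of the squared $L^2$-norms of the Haar coefficients in each generation, which is a form of the classical half derivative in time. This allows us to select spheres that are good for all times at once.

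For Theorem~\ref{T:2}(a), we split the stress $\partial f(Du)$ at a level depending on $|Du|$ and integrate its lower part by parts in the Caccioppoli inequality. For (b) we use differentiability of the stress, as in \cite{DKK24}.

\section{Preliminary results}

In Sections 2--4, $\lesssim$ denotes an inequality up to a constant depending only on $n,N,p,q,\nu$ and $L$. We start with two consequences of doubling.

\begin{lemma}\label{L:convex}
Under Assumption~\ref{ass:1}, for all $z,\xi\in\R^{N\times n}$,
\begin{equation}\label{est:convex}
|\langle\partial f(z),\xi\rangle|\lesssim1+f(z)+f(\xi)\qquad\mbox{and}\qquad|\partial f(z)|^{q'}\lesssim1+f(z).
\end{equation}
\end{lemma}

\begin{proof}
By convexity, $\pm\langle\partial f(z),\xi\rangle\leq f(z\pm\xi)\leq\frac12f(2z)+\frac12f(\pm2\xi)$, and \eqref{growth} gives the first estimate. The second follows from the first by taking $\xi$ parallel to $\partial f(z)$ with $|\xi|^q=1+f(z)$.
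\end{proof}

\begin{lemma}[{\cite[Lemma 6.1]{Giu}}]\label{L:iteration}
Let $Z:[\rho,R]\to[0,\infty)$ be bounded, let $A,B\geq0$ and $\gamma>0$. If
$$Z(r)\leq\tfrac12Z(r')+A(r'-r)^{-\gamma}+B\qquad\mbox{for all }\rho\leq r<r'\leq R,$$
then $Z(\rho)\leq c(\gamma)\bigl(A(R-\rho)^{-\gamma}+B\bigr)$.
\end{lemma}

We use two cases of the Gagliardo--Nirenberg inequality \cite{Nir59}, both with constants uniform in $r\in[\frac12,1]$. If $\mu\geq1$ and $(n-2)\mu<n$, then
\begin{equation}\label{GN:ball}
\int_{B_r}|U|^{2\mu}\leq c(n,\mu)\biggl(\int_{B_r}|DU|^2+|U|^2\biggr)^{\frac n2(\mu-1)}\biggl(\int_{B_r}|U|^2\biggr)^{\mu-\frac n2(\mu-1)}.
\end{equation}
For the second case, set
\begin{equation}\label{def:theta}
\theta:=\frac{\frac12-\frac1q}{\frac12-\frac1p+\frac1{n-1}},\qquad\kappa:=\frac1q-\frac\theta p.
\end{equation}
Condition \eqref{gap} is equivalent to $\kappa>0$. When it holds, we have $\theta\in(0,1)$ and
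\begin{equation}\label{GN:sphere}
\|w\|_{L^q(\partial B_r)}\lesssim\|Dw\|_{L^p(\partial B_r)}^\theta\|w\|_{L^2(\partial B_r)}^{1-\theta}+\|w\|_{L^2(\partial B_r)}.
\end{equation}

The a priori estimates will be proved for \emph{$q$-solutions}. By this we mean distributional solutions of \eqref{eq} in $Q_1$ with
$$v\in L^q(-1,0;W^{1,q}(B_1,\R^N))\cap C([-1,0];L^2(B_1,\R^N)).$$
They satisfy $\partial_tv\in L^{q'}(-1,0;W^{-1,q'})$, so the usual Steklov averaging justifies test functions built from $v$. The next lemma is standard. We include the argument because we need the inequality before Young's inequality is applied to it.

\begin{lemma}\label{L:caccio}
Suppose that Assumption~\ref{ass:2} holds and that $\partial^2f(z)\geq\lambda_0(1+|z|)^{q-2}\,{\rm Id}$ for some $\lambda_0>0$. Let $v$ be a $q$-solution and $\sigma:=\partial f(Dv)$. Then, for every $r<1$, we have $D^2v\in L^2(Q_r)$,
$$\mathcal D:=\sum_{k=1}^n\langle\partial^2f(Dv)\partial_kDv,\partial_kDv\rangle\in L^1(Q_r),\qquad\partial_k\sigma=\partial^2f(Dv)\partial_kDv\in L^{q'}(Q_r).$$
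Moreover, for every smooth $\zeta$ that vanishes near the parabolic boundary of $Q_1$,
\begin{equation}\label{est:caccio}
\iint_{Q_1}\zeta^2\mathcal D\leq\iint_{Q_1}\zeta\,\partial_t\zeta\,|Dv|^2-\sum_{k=1}^n\iint_{Q_1}\langle\partial_k\sigma,\partial_kv\otimes\nabla\zeta^2\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta_h$ denote the difference quotient in direction $e_k$. Then $\Delta_h\sigma=A_h\Delta_hDv$ with $A_h:=\int_0^1\partial^2f(Dv+sh\Delta_hDv)\,ds$, and $A_h$ is bounded in $L^{q/(q-2)}(Q_r)$. Put $\mathcal D_h:=\langle A_h\Delta_hDv,\Delta_hDv\rangle$. Testing the system for $\Delta_hv$ with $\zeta^2\Delta_hv$ gives
\begin{equation}\label{est:caccioh}
\iint\zeta^2\mathcal D_h\leq\iint\zeta\,\partial_t\zeta\,|\Delta_hv|^2-\iint\langle\Delta_h\sigma,\Delta_hv\otimes\nabla\zeta^2\rangle.
\end{equation}
Since $|\Delta_h\sigma|^2\leq|A_h|\mathcal D_h$ and $Dv\in L^q$, the inequalities of Young and H\"older bound $\mathcal D_h$ in $L^1(Q_r)$. Hence $\Delta_hDv$ is bounded in $L^2(Q_r)$ and $\Delta_h\sigma$ is bounded in $L^{q'}(Q_r)$. Along a subsequence, $\Delta_hDv\to\partial_kDv$ and $A_h\to\partial^2f(Dv)$ almost everywhere. We pass to the limit in \eqref{est:caccioh}, using Fatou's lemma on the left. On the right we use that $\Delta_h\sigma$ converges weakly in $L^{q'}$ and $\Delta_hv$ strongly in $L^q$. Summation over $k$ gives \eqref{est:caccio}.
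\end{proof}

We now construct the cut-off function. For a bounded interval $I$ and $j\geq0$, let $\mathcal P_j(I)$ be the partition of $I$ into $2^j$ intervals of equal length. For an interval $J$ with left half $J^-$ and right half $J^+$, we write $v_J(x):=\fint_Jv(x,t)\,dt$ and
\begin{equation}\label{def:haar}
w_J:=v_{J^+}-v_{J^-},\qquad d_j:=\frac12\sum_{J\in\mathcal P_j(I)}w_J(\mathbf 1_{J^+}-\mathbf 1_{J^-}),\qquad\mathcal B(r,I):=\sup_{j\geq0}\sum_{J\in\mathcal P_j(I)}\int_{B_r}|w_J|^2.
\end{equation}
Thus $v-v_I=\sum_{j\geq0}d_j$ is the Haar expansion of $v$ in time. For a Lipschitz function $\eta=\eta(x)$ we set
$$\|g\|_{s,\eta}:=\biggl(\int_I\int|g|^s|\nabla\eta|\,dx\,dt\biggr)^{\frac1s}.$$

\begin{lemma}\label{L:cutoff}
Assume \eqref{gap}. Let $|I|\leq1$, $\frac12\leq\rho<R\leq1$ and $v\in L^p(I;W^{1,p}(B_R,\R^N))$. Set $E:=\int_I\int_{B_R}|Dv|^p$ and suppose that $\mathcal B:=\mathcal B(R,I)$ is finite. Then there is a Lipschitz function $\eta:\R^n\to[0,1]$ with $\eta=1$ in $B_\rho$, $\eta=0$ outside $B_R$ and $|\nabla\eta|\leq\frac2{R-\rho}$, such that
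\begin{equation}\label{est:cutoff}
\|v-v_I\|_{q,\eta}\leq\sum_{j\geq0}\|d_j\|_{q,\eta}\lesssim\frac{|I|^\kappa}{(R-\rho)^{\frac12}}\Bigl(E^{\frac\theta p}\mathcal B^{\frac{1-\theta}2}+\mathcal B^{\frac12}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The Haar series converges in $L^p$, so the first inequality follows from Fatou's lemma. For almost every $r\in(\rho,R)$ all $w_J$ belong to $W^{1,p}(\partial B_r)$, and we define
$$e_j(r):=\sum_{J\in\mathcal P_j(I)}|J|\int_{\partial B_r}|Dw_J|^p,\qquad b_j(r):=\sum_{J\in\mathcal P_j(I)}\int_{\partial B_r}|w_J|^2.$$
We have $\int_\rho^Re_j\leq2^pE$ by Jensen's inequality, and $\int_\rho^Rb_j\leq\mathcal B$. Let $c_0:=2(2^p+1)\sum_{j\geq0}2^{-\kappa j}$, and let $G$ be the set of those $r$ for which
\begin{equation}\label{good}
e_j(r)\leq\frac{c_02^{\kappa j}}{R-\rho}E\quad\mbox{and}\quad b_j(r)\leq\frac{c_02^{\kappa j}}{R-\rho}\mathcal B\qquad\mbox{for all }j\geq0.
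\end{equation}
Chebyshev's inequality gives $|G|\geq\frac12(R-\rho)$. We take
$$\eta(x):=\frac{|G\cap(|x|,\infty)|}{|G|},\qquad\mbox{so that}\qquad\|d_j\|_{q,\eta}^q=\fint_G\int_I\int_{\partial B_r}|d_j|^q\,d\mathcal H^{n-1}\,dt\,dr.$$

Put $\alpha:=\frac{\theta q}p=1-\kappa q\in(0,1)$ and $\beta:=\frac{(1-\theta)q}2$. Since $\alpha+\beta\geq\frac qp\geq1$, H\"older's inequality gives $\sum x_J^\alpha y_J^\beta\leq(\sum x_J)^\alpha(\sum y_J)^\beta$ for non-negative numbers $x_J,y_J$. Hence \eqref{GN:sphere} yields
\begin{align*}
\int_I\int_{\partial B_r}|d_j|^q&\lesssim\sum_{J\in\mathcal P_j(I)}\biggl[|J|^{1-\alpha}\biggl(|J|\int_{\partial B_r}|Dw_J|^p\biggr)^\alpha\biggl(\int_{\partial B_r}|w_J|^2\biggr)^\beta+|J|\biggl(\int_{\partial B_r}|w_J|^2\biggr)^{\frac q2}\biggr]\\
&\leq(2^{-j}|I|)^{\kappa q}\Bigl(e_j(r)^\alpha b_j(r)^\beta+b_j(r)^{\frac q2}\Bigr).
\end{align*}
We insert \eqref{good} and use $\alpha+\beta\leq\frac q2$. This bounds $\|d_j\|_{q,\eta}$ by $2^{-\kappa j/2}$ times the right-hand side of \eqref{est:cutoff}, and we sum over $j$.
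\end{proof}

\section{The local energy bound -- Proof of Theorem~\ref{T:1}}

We first prove the estimate for $q$-solutions and then approximate.

\begin{proposition}\label{P:1}
Suppose that Assumption~\ref{ass:1} and \eqref{gap} hold. Let $v$ be a $q$-solution and set $\mathcal M:=1+\iint_{Q_1}f(Dv)$. Then
\begin{equation*}
\esssup_{-\frac34<t<0}\int_{B_{3/4}}f(Dv(x,t))\,dx\lesssim\mathcal M^{1+\frac1{2\kappa}}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\sigma:=\partial f(Dv)$. For an interval $I\subset(-1,0)$ and $\frac12\leq\rho<R<1$, we use the notation \eqref{def:haar} and
$$\mathcal E(r,I):=\int_I\int_{B_r}\bigl(1+f(Dv)\bigr),\qquad\omega:=\frac{|I|^\kappa\mathcal M^{\frac12}}{(R-\rho)^{\frac32}}.$$

\step1 The flux estimate.

We claim that, if $\omega\leq1$, there is a Lipschitz function $\eta:\R^n\to[0,1]$ with $\eta=1$ in $B_\rho$ and $\eta=0$ outside $B_R$ such that
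\begin{equation}\label{est:flux}
\|\sigma\|_{q',\eta}\|v-v_I\|_{q,\eta}\lesssim\omega\,\mathcal E(R,I).
\end{equation}

For the moment we do not assume $\omega\leq1$. Let $\eta:\R^n\to[0,1]$ be any Lipschitz function that vanishes outside $B_r$, $r\leq1$. For $J\in\mathcal P_j(I)$, let $k_J$ be the tent function that vanishes outside $J$ and equals $1$ at its midpoint. Testing \eqref{eq} with $k_J(t)\eta(x)w_J(x)$ gives
$$\int\eta|w_J|^2=-\int_Jk_J\int\langle\sigma,\eta Dw_J+w_J\otimes\nabla\eta\rangle.$$
By \eqref{est:convex} we have $|\langle\sigma,Dw_J\rangle|\lesssim1+f(Dv)+f(Dv_{J^+})+f(Dv_{J^-})$, and Jensen's inequality gives $f(Dv_{J^\pm})\leq2\fint_Jf(Dv)\,dt$. Summing over $J$, we obtain
\begin{equation}\label{est:haar}
\sum_{J\in\mathcal P_j(I)}\int\eta|w_J|^2\lesssim\mathcal E(r,I)+\|\sigma\|_{q',\eta}\|d_j\|_{q,\eta}.
\end{equation}
Since $\|d_j\|_{L^q(B_1\times I)}\leq2\|v\|_{L^q(Q_1)}$, this shows in particular that $\mathcal B(R,I)<\infty$ for every $R<1$.

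Now let $\eta$ be given by Lemma~\ref{L:cutoff}, and abbreviate $\mathcal E=\mathcal E(R,I)$ and $\mathcal B=\mathcal B(R,I)$. By \eqref{est:convex}, $\|\sigma\|_{q',\eta}\lesssim(R-\rho)^{-1}\mathcal E^{1/q'}$. Combining this with \eqref{est:cutoff} and $\mathcal B^{\frac{1-\theta}2}\leq\mathcal E^{-\frac\theta2}(\mathcal E+\mathcal B)^{\frac12}$, we find
$$\|\sigma\|_{q',\eta}\sum_{j\geq0}\|d_j\|_{q,\eta}\lesssim\frac{|I|^\kappa}{(R-\rho)^{\frac32}}\Bigl(\mathcal E^{\frac1{q'}-\theta(\frac12-\frac1p)}+\mathcal E^{\frac1{q'}}\Bigr)(\mathcal E+\mathcal B)^{\frac12}.$$
By \eqref{def:theta}, $0\leq\theta(\frac12-\frac1p)\leq\frac12-\frac1q$. So both exponents of $\mathcal E$ in the first bracket lie in $[\frac12,1]$. As $\mathcal E\lesssim\mathcal M$ and $\mathcal M\geq1$, it follows that
\begin{equation}\label{est:flux0}
\|\sigma\|_{q',\eta}\sum_{j\geq0}\|d_j\|_{q,\eta}\lesssim\omega\,\mathcal E^{\frac12}(\mathcal E+\mathcal B)^{\frac12}.
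\end{equation}

We apply \eqref{est:haar} and \eqref{est:flux0} to an arbitrary pair of radii $\rho\leq r<r'\leq R$. Young's inequality gives
$$\mathcal B(r,I)\leq\frac12\mathcal B(r',I)+c\biggl(1+\frac{|I|^{2\kappa}\mathcal M}{(r'-r)^3}\biggr)\mathcal E(R,I).$$
Let $\bar\rho:=\frac12(\rho+R)$. Lemma~\ref{L:iteration} on $[\bar\rho,R]$ yields $\mathcal B(\bar\rho,I)\lesssim(1+\omega^2)\mathcal E(R,I)$. If $\omega\leq1$, estimate \eqref{est:flux0} for the pair $(\rho,\bar\rho)$ now gives \eqref{est:flux}.

\step2 Halving the time interval.

We claim that, if $\omega\leq1$, then
\begin{equation}\label{est:half}
\frac{\mathcal E(\rho,I^+)}{|I^+|}\leq(1+c\,\omega)\frac{\mathcal E(R,I)}{|I|}
\end{equation}
with $c=c(n,N,p,q,\nu,L)$. Write $I=(t-\delta,t)$, take $\eta$ from Step~1, and set
$$F(s):=\int\eta\bigl(1+f(Dv(\cdot,s))\bigr),\qquad A(s):=\fint_s^tF(\tau)\,d\tau.$$
For almost every $s\in I$ we have $v(\cdot,s)\in W^{1,q}(B_1)$. Testing \eqref{eq} on $(s,t)$ with $\eta(v-v(\cdot,s))$ gives
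$$\frac12\int\eta|v(\cdot,t)-v(\cdot,s)|^2+\int_s^t\int\eta\langle\sigma,Dv-Dv(\cdot,s)\rangle\leq\Psi(s):=\int_I\int|\sigma|\,|v-v(\cdot,s)|\,|\nabla\eta|.$$
By convexity, the second term on the left is at least $(t-s)(A(s)-F(s))$. Therefore
$$A'(s)=\frac{A(s)-F(s)}{t-s}\leq\frac{\Psi(s)}{(t-s)^2}.$$
Using $|v-v(\cdot,s)|\leq|v-v_I|+|v(\cdot,s)-v_I|$, H\"older's inequality and \eqref{est:flux}, we get
$$\fint_I\Psi(s)\,ds\leq2\|\sigma\|_{q',\eta}\|v-v_I\|_{q,\eta}\lesssim\omega\,\mathcal E(R,I).$$
Integrating $A'$ over $I^-$, where $t-s\geq\frac\delta2$, we arrive at $A(t-\frac\delta2)\leq A(t-\delta)+c\,\omega\,\delta^{-1}\mathcal E(R,I)$. This implies \eqref{est:half}, because $\mathbf 1_{B_\rho}\leq\eta\leq\mathbf 1_{B_R}$.

\step3 Iteration.

Fix $t\in(-\frac34,0)$. For $\delta\in(0,\frac14]$ and $k\geq0$ let
$$I_k:=(t-2^{-k}\delta,t),\qquad R_k:=\frac34+\frac1{8(k+1)}.$$
The value of $\omega$ that belongs to $I_k$ and the radii $R_{k+1}<R_k$ satisfies $\omega_k\lesssim\delta^\kappa\mathcal M^{\frac12}2^{-\kappa k}(k+2)^3$. We choose $\delta=c_1\mathcal M^{-\frac1{2\kappa}}$, with $c_1>0$ so small that $\sum_k\omega_k\leq1$. Then \eqref{est:half} gives, for every $k$,
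$$\fint_{I_k}\int_{B_{3/4}}f(Dv)\leq\prod_{i\geq0}(1+c\,\omega_i)\,\frac{\mathcal E(R_0,I_0)}\delta\lesssim\mathcal M^{1+\frac1{2\kappa}}.$$
The proposition follows from Lebesgue's differentiation theorem.
\end{proof}

The following approximation serves for both Theorem~\ref{T:1} and Theorem~\ref{T:2}. It relies on convex duality, which was used for stationary problems in \cite{CKP14}. For $\lambda\in(0,1)$ let
$$f_\lambda(z):=f(z)+\lambda\bigl((1+|z|^2)^{\frac q2}-1\bigr).$$
Each of Assumption~\ref{ass:1}, Assumption~\ref{ass:2} and \eqref{legendre} passes from $f$ to $f_\lambda$, with constants independent of $\lambda$. For \eqref{legendre}, note that $\langle\partial f(z),z\rangle\geq0$, so that $|\partial f_\lambda(z)|\geq\max\{|\partial f(z)|,\lambda|z|^{q-1}\}$, and that $\lambda|z|^{q-2}\leq(\lambda|z|^{q-1})^{\frac{q-2}{q-1}}$.

\begin{lemma}\label{L:approx}
Suppose that Assumption~\ref{ass:1} holds and that $u$ is a finite energy solution in a neighborhood of $\overline{Q_1}$. For all small $\e>0$ there are $\lambda=\lambda(\e)\in(0,1)$ and a $q$-solution $v_\e$ for the integrand $f_\lambda$ such that, as $\e\to0$,
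$$v_\e\to u\quad\mbox{in }L^2(Q_1)\qquad\mbox{and}\qquad\limsup_{\e\to0}\iint_{Q_1}f_\lambda(Dv_\e)\lesssim1+\iint_{Q_1}f(Du).$$
\end{lemma}

\begin{proof}
The convex conjugate $f^*$ is finite, continuous and non-negative. Let $\sigma:=\partial f(Du)$ and
$$H:=f(Du)+f^*(\sigma)=\langle\sigma,Du\rangle.$$
By \eqref{est:convex}, $H\lesssim1+f(Du)$. Denote by $u_\e,\sigma_\e,H_\e$ the standard space-time mollifications. Then $\partial_tu_\e=\dv\sigma_\e$, and $f(Du_\e)+f^*(\sigma_\e)\leq H_\e$ by Jensen's inequality. The functions
$$g_\e:=f(Du_\e)+f^*(\sigma_\e)-\langle\sigma_\e,Du_\e\rangle$$
converge to zero almost everywhere, and
$$0\leq g_\e\leq f(Du_\e)+f(-Du_\e)+2f^*(\sigma_\e)\lesssim1+H_\e.$$
Since $H_\e\to H$ in $L^1(Q_1)$, it follows that $\tau:=\e+\iint_{Q_1}g_\e\to0$. We set
$$k:=1-\tau,\qquad\lambda:=\tau\biggl(1+\iint_{Q_1}(1+|Du_\e|^2)^{\frac q2}\biggr)^{-1}.$$

The integrand $f_\lambda$ has standard $q$-growth. By the theory of monotone operators \cite[Chapter~2]{Lio69}, there is a $q$-solution $v_\e$ for $f_\lambda$ that equals $ku_\e$ on the parabolic boundary of $Q_1$. We test
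$$\partial_t(v_\e-ku_\e)=\dv\bigl(\partial f_\lambda(Dv_\e)-k\sigma_\e\bigr)$$
with $v_\e-ku_\e$. Using the convexity of $f_\lambda$ and $\langle\sigma_\e,Dv_\e\rangle\leq f_\lambda(Dv_\e)+f^*(\sigma_\e)$, we get for every $t\in(-1,0]$
$$\frac12\int_{B_1}|v_\e-ku_\e|^2(\cdot,t)+\tau\int_{-1}^t\int_{B_1}f_\lambda(Dv_\e)\leq\int_{-1}^t\int_{B_1}\Bigl(f_\lambda(kDu_\e)+kf^*(\sigma_\e)-k^2\langle\sigma_\e,Du_\e\rangle\Bigr).$$
As $f(kz)\leq kf(z)$, the integrand on the right is at most $\lambda(1+|Du_\e|^2)^{q/2}+k^2g_\e+k\tau H_\e$. Thus the right-hand side does not exceed $\tau(2+\iint_{Q_1}H_\e)$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Passing to $R^{-1}u(x_0+Rx,t_0+R^2t)$, we may assume that $Q_R(x_0,t_0)=Q_1$. Let $v_\e$ be as in Lemma~\ref{L:approx}. Then $Dv_\e\rightharpoonup Du$ in $L^p(Q_1)$. For every interval $I\subset(-\frac34,0)$, lower semicontinuity and Proposition~\ref{P:1}, applied to $f_\lambda$, give
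$$\fint_I\int_{B_{3/4}}f(Du)\leq\liminf_{\e\to0}\fint_I\int_{B_{3/4}}f_\lambda(Dv_\e)\lesssim\biggl(1+\iint_{Q_1}f(Du)\biggr)^{1+\frac1{2\kappa}}.$$
This proves \eqref{est:T1} with $\chi=1+\frac1{2\kappa}$.
\end{proof}

\section{Higher differentiability -- Proof of Theorem~\ref{T:2}}

\begin{proposition}\label{P:2}
Let $f$ and $v$ be as in Lemma~\ref{L:caccio}, and suppose that (a) or (b) of Theorem~\ref{T:2} holds. Set $\mathcal M:=1+\iint_{Q_1}f(Dv)$. Then there is $\chi=\chi(n,p,q)$ such that
\begin{equation}\label{est:P2}
\iint_{Q_{1/2}}\Bigl(|DV(Dv)|^2+|Dv|^{p(1+\frac2n)}\Bigr)\lesssim\mathcal M^\chi.
\end{equation}
In particular, the constant does not depend on $\lambda_0$.
\end{proposition}

\begin{proof}
Let $\sigma$ and $\mathcal D$ be as in Lemma~\ref{L:caccio}, and set $M:=1+|Dv|$. The exponent $\chi$ may change from line to line. Since $q'>1$, condition \eqref{gap} holds in both cases. Proposition~\ref{P:1} and \eqref{est:convex} give
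\begin{equation}\label{est:sup}
\esssup_{-\frac34<t<0}\int_{B_{3/4}}\bigl(M^p+|\sigma|^{q'}\bigr)\,dx\lesssim\mathcal M^\chi.
\end{equation}
Moreover, by \eqref{hessian} and the Cauchy--Schwarz inequality,
\begin{equation}\label{est:pointwise}
|DV(Dv)|^2\lesssim|Dv|^{p-2}|D^2v|^2\lesssim\mathcal D,\qquad|D\sigma|^2\leq|\partial^2f(Dv)|\,\mathcal D.
\end{equation}
In Steps 1--3 we show that there is $\gamma=\gamma(n,p,q)\in(0,1)$ such that
\begin{equation}\label{est:key}
\iint_{Q_\rho}\mathcal D\lesssim\frac{\mathcal M^\chi}{(R-\rho)^2}\biggl(1+\iint_{Q_R}\mathcal D\biggr)^\gamma\qquad\mbox{for all }\tfrac12\leq\rho<R\leq\tfrac34.
\end{equation}
We use \eqref{est:caccio} with a function $0\leq\zeta\leq1$ that equals $1$ in $Q_\rho$, vanishes in $Q_1\setminus Q_R$, and satisfies $|\nabla\zeta|^2+|\nabla^2\zeta|+|\partial_t\zeta|\lesssim(R-\rho)^{-2}$.

\step1 A refined Caccioppoli inequality.

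We claim that
\begin{equation}\label{est:refined}
\iint_{Q_\rho}\mathcal D\lesssim\frac1{(R-\rho)^2}\iint_{Q_R}\bigl(M^p+\Gamma\bigr),\qquad\mbox{where}\quad\Gamma:=\min\bigl\{|\sigma|^2M^{2-p},M^q\bigr\}.
\end{equation}
Split $\sigma=\sigma_1+\sigma_2$, where
$$\sigma_2:=(|\sigma|-\Lambda)_+\frac\sigma{|\sigma|},\qquad\Lambda:=(|Dv|-1)_+^{\frac{p+q-2}2}.$$
The map $(\sigma,\Lambda)\mapsto\sigma_2$ is Lipschitz and vanishes where $|\sigma|\leq\Lambda$. By \eqref{hessian} and \eqref{est:pointwise}, $|D\sigma|+|D\Lambda|\lesssim M^{\frac{q-2}2}\mathcal D^{\frac12}$. On the set $\{|\sigma|>\Lambda\}$ we have $M^q\lesssim1+\Gamma$. Consequently,
\begin{equation}\label{est:high}
|D\sigma_2|\,|Dv|\lesssim\mathbf 1_{\{|\sigma|>\Lambda\}}M^{\frac q2}\mathcal D^{\frac12}\lesssim(1+\Gamma)^{\frac12}\mathcal D^{\frac12}.
\end{equation}
The other part vanishes where $|Dv|\leq1$, and $|\sigma_1|^2=\min\{|\sigma|^2,\Lambda^2\}\leq M^{p-2}\Gamma$. Hence
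\begin{equation}\label{est:low}
|\sigma_1|\,|D^2v|\lesssim\Gamma^{\frac12}\mathcal D^{\frac12},\qquad|\sigma_1|\,|Dv|\leq M^p+\Gamma.
\end{equation}
These two products are integrable over $Q_R$, and so is $|D\sigma_1|\,|Dv|\lesssim M^{q/2}\mathcal D^{1/2}$. We may therefore integrate by parts:
$$-\sum_k\iint\langle\partial_k\sigma_1,\partial_kv\otimes\nabla\zeta^2\rangle=\iint\Bigl\langle\sigma_1,\Delta v\otimes\nabla\zeta^2+\sum_k\partial_kv\otimes\partial_k\nabla\zeta^2\Bigr\rangle.$$
Inserting this identity, \eqref{est:high} and \eqref{est:low} into \eqref{est:caccio}, we obtain
$$\iint\zeta^2\mathcal D\lesssim\frac1{R-\rho}\iint_{Q_R}\zeta\,\mathcal D^{\frac12}(1+\Gamma)^{\frac12}+\frac1{(R-\rho)^2}\iint_{Q_R}\bigl(M^p+\Gamma\bigr).$$
Young's inequality gives \eqref{est:refined}.

\step2 Proof of \eqref{est:key} in case (a).

Let $s:=\frac12(p+q-2)q'$. Then $s\leq q$ and $2s=2p+(q-p)(2-q')$. So (a) is equivalent to
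\begin{equation}\label{cond:s}
n(q-p)<2s.
\end{equation}
For $a\in(0,1)$ we bound the minimum in \eqref{est:refined} by a geometric mean:
$$\Gamma\leq\bigl(|\sigma|^2M^{2-p}\bigr)^{\frac{aq'}2}M^{q(1-\frac{aq'}2)}=|\sigma|^{aq'}M^{(1-a)p\mu},\qquad\mu:=\frac{q-as}{(1-a)p}>1.$$
We choose $a<\frac2n$ so close to $\frac2n$ that
$$(n-2)\mu<n\qquad\mbox{and}\qquad\gamma:=(1-a)\frac n2(\mu-1)=\frac n{2p}\bigl(q-p-a(s-p)\bigr)<1.$$
This is possible by \eqref{cond:s}. Indeed, as $a\to\frac2n$ we have $\gamma\to1-\frac{2s-n(q-p)}{2p}<1$ and, if $n\geq3$, $(n-2)\mu\to\frac{nq-2s}p<n$.

For fixed $t$ we apply H\"older's inequality, then \eqref{GN:ball} with $U=1+|V(Dv)|$, and finally \eqref{est:sup} and \eqref{est:pointwise}. This gives
$$\int_{B_R}\Gamma\leq\biggl(\int_{B_R}|\sigma|^{q'}\biggr)^a\biggl(\int_{B_R}M^{p\mu}\biggr)^{1-a}\lesssim\mathcal M^\chi\biggl(1+\int_{B_R}\mathcal D\biggr)^\gamma.$$
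We integrate in time and use Jensen's inequality. Together with \eqref{est:refined}, this proves \eqref{est:key}.

\step3 Proof of \eqref{est:key} in case (b).

Let $U:=|V(Dv)|+(1+|\sigma|)^{q'/2}$. Since $\frac{q-2}{q-1}=2-q'$, we have $|DU|^2\lesssim\mathcal D$ by \eqref{legendre} and \eqref{est:pointwise}. By \eqref{est:sup}, $\int_{B_R}U^2\lesssim\mathcal M^\chi$ for almost every $t\in(-R^2,0)$. Young's inequality in \eqref{est:caccio}, combined with \eqref{est:pointwise} and \eqref{legendre}, gives
$$(R-\rho)^2\iint_{Q_\rho}\mathcal D\lesssim\iint_{Q_R}(1+|\sigma|)^{\frac{q-2}{q-1}}|Dv|^2\leq\iint_{Q_R}U^{2\mu},\qquad\mu:=1+\frac2p-\frac2q.$$
From \eqref{gap} and $p\geq2$ we get $\gamma:=\frac n2(\mu-1)=\frac np(1-\frac pq)<\frac n{n+1}$. In particular $\mu<1+\frac2n$, and \eqref{est:key} follows from \eqref{GN:ball} as in Step~2.

\step4 Conclusion.

By Lemma~\ref{L:caccio}, $\iint_{Q_{3/4}}\mathcal D$ is finite. Young's inequality in \eqref{est:key} and Lemma~\ref{L:iteration} yield $\iint_{Q_{1/2}}\mathcal D\lesssim\mathcal M^\chi$. This bounds the first term in \eqref{est:P2}. For the second term, apply \eqref{GN:ball} to $|V(Dv)|$ with $\mu=1+\frac2n$, use \eqref{est:sup}, and integrate in time.
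\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
Again we may assume that $Q_R(x_0,t_0)=Q_1$. Proposition~\ref{P:2} applies to the integrands $f_\lambda$ and the maps $v_\e$ of Lemma~\ref{L:approx}, so that
\begin{equation}\label{est:uniform}
\limsup_{\e\to0}\iint_{Q_{1/2}}\Bigl(|DV(Dv_\e)|^2+|Dv_\e|^{p(1+\frac2n)}\Bigr)\lesssim\biggl(1+\iint_{Q_1}f(Du)\biggr)^\chi.
\end{equation}
Fix $r<\frac12$, and let $(\cdot)^\ell$ denote mollification in $x$ at scale $\ell<\frac12-r$. Since $|z_1-z_2|^p\lesssim|V(z_1)-V(z_2)|^2$, estimate \eqref{est:uniform} gives $\|Dv_\e-(Dv_\e)^\ell\|_{L^p(Q_r)}\leq C\ell^{2/p}$, with $C$ independent of $\ell$ and of small $\e$. For fixed $\ell$ we have $(Dv_\e)^\ell\to(Du)^\ell$ in $L^2(Q_r)$, because $v_\e\to u$ in $L^2(Q_1)$. Hence $Dv_\e\to Du$ in $L^2(Q_r)$, and almost everywhere in $Q_{1/2}$ along a subsequence. Thus $V(Dv_\e)\rightharpoonup V(Du)$ in $L^2(-\frac14,0;W^{1,2}(B_{1/2}))$, and \eqref{est:T2} follows from \eqref{est:uniform} by lower semicontinuity.
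\end{proof}

\section{Optimality of the threshold -- Proof of Theorem~\ref{T:3}}

The solution is driven by a sequence of short pulses in the boundary data. Each pulse travels into the domain along a thin tube.

\begin{proof}[Proof of Theorem~\ref{T:3}]
Let $m:=n-1$ and $\Omega:=(-1,1)^n$, and write $x=(x',x_n)$. Assumption~\ref{ass:2} and \eqref{legendre} become weaker as $q$ increases. We may therefore lower $q$ and assume that
\begin{equation}\label{def:s}
\frac{m(q-p)}p=2+\varsigma\qquad\mbox{with}\qquad0<\varsigma\Bigl(1+\frac pm\Bigr)<\frac1n.
\end{equation}
The integrand $f(z):=\frac1p|z|^p+\frac1q|z_n|^q$ satisfies Assumption~\ref{ass:2}. It also satisfies \eqref{legendre}, because $|\partial f(z)|\geq\max\{|z|^{p-1},|z_n|^{q-1}\}$ and $\frac{p-2}{p-1}\leq\frac{q-2}{q-1}$. In this proof, the constants in $\lesssim$ are independent of the index $j$.

\step1 Subsolutions.

Let $K=K(n,p,q)$ be a large constant and $\mu:=\frac{q-1}{q-2}$. For $j\geq1$ let $t_j:=-2^{-j}$, and choose $a_j\geq2^j$ so large that
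$$\delta_j:=Ka_j^{2-q}\leq2^{-j-4}\qquad\mbox{and}\qquad r_j:=Ka_j^{-\frac{q-p}p}\leq\tfrac12.$$
On $\Omega\times(-1,1)$ define
$$g_j:=a_j(\xi_j)_+^\mu,\qquad\xi_j:=1-x_n-\frac{|x'|^2}{r_j^2}-\frac{|t-t_j|}{\delta_j}.$$
On the support of $g_j$ we have $\xi_j\leq2$, $|x'|\leq2r_j$ and $|t-t_j|\leq2\delta_j$. In particular, the supports are disjoint in time.

We claim that $g_j$ is a subsolution of \eqref{eq} for $t<t_j$. We drop the index $j$ and compute on $\{\xi>0\}$. Since $(\mu-1)(q-1)=\mu$,
$$\partial_tg=\frac\mu Ka^{q-1}\xi^{\mu-1},\qquad\partial_n\bigl(|\partial_ng|^{q-2}\partial_ng\bigr)=\mu^qa^{q-1}\xi^{\mu-1}.$$
In $\dv(|Dg|^{p-2}Dg)$, the term in which the power of $\xi$ is differentiated is non-negative. Moreover, $|\dv(|D\xi|^{p-2}D\xi)|\leq c(n,p)r^{-p}$. Hence, with $c=c(n,p,q)$,
$$\dv\bigl(|Dg|^{p-2}Dg\bigr)\geq(\mu a)^{p-1}\xi^{(\mu-1)(p-1)}\dv\bigl(|D\xi|^{p-2}D\xi\bigr)\geq-cK^{-p}a^{q-1}\xi^{\mu-1}.$$
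For large $K$ we conclude that $\partial_tg\leq\dv\partial f(Dg)$ on $\{\xi>0\}$. Both $g$ and $\partial f(Dg)$ vanish continuously on $\{\xi=0\}$, so the inequality holds in $\Omega\times(-1,t_j)$ in the sense of distributions.

\step2 The solution.

We have $\partial_tg_j=\partial_nG_j$, where $G_j:=\operatorname{sign}(t-t_j)\,\delta_j^{-1}g_j$. By \eqref{def:s},
$$\sup_t\int_\Omega g_j^2+\iint\bigl(f(Dg_j)+|G_j|^{q'}\bigr)\lesssim a_j^2r_j^m+a_j^q\delta_jr_j^m\lesssim a_j^{-\varsigma}.$$
The right-hand side is summable. So $g:=\sum_jg_j$ and $G:=\sum_jG_j$ satisfy $g\in L^\infty_tL^2_x$, $f(Dg)\in L^1$, $G\in L^{q'}$ and $\partial_tg=\partial_nG$. On the reflexive space
$$\mathcal V:=\bigl\{\varphi\in L^p(-1,1;W_0^{1,p}(\Omega))\,:\,\partial_n\varphi\in L^q(\Omega\times(-1,1))\bigr\},$$
the operator $\varphi\mapsto-\dv\partial f(D\varphi+Dg)$ is bounded, continuous, monotone and coercive, and $\partial_nG\in\mathcal V^*$. By \cite[Chapters~2 and~3]{Lio69}, there is $\varphi\in\mathcal V\cap C([-1,1];L^2(\Omega))$ with $\varphi(\cdot,-1)=0$ and $\partial_t\varphi=\dv\partial f(D\varphi+Dg)-\partial_nG$. Thus $u:=g+\varphi$ is a finite energy solution, and $u\in L^\infty_tL^2_x$.

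Testing with $\min\{u,0\}$ shows that $u\geq0$ for $t<0$. In particular $\varphi\geq0$ at time $t_j-2\delta_j$, when $g$ vanishes. On $(t_j-2\delta_j,t_j)$ the function $g=g_j$ is a subsolution, and testing with $\min\{\varphi,0\}$ gives $u\geq g_j$ there. It follows that
\begin{equation}\label{est:lower}
u\geq4^{-\mu}a_j\qquad\mbox{for }|x'|<\tfrac12r_j,\quad|x_n|<\tfrac14,\quad t\in I_j:=(t_j-\tfrac14\delta_j,t_j).
\end{equation}

\step3 Concentration of the gradient.

Fix $\rho\in(0,1)$ and let $h:=\frac\rho4$. We denote balls in $\R^m$ by $B'$. Since $u\in L^\infty_tL^2_x$, there is $C$ such that for each $t$ the bound $\int u^2\,dx'\leq C$ holds for at least half of all $x_n\in(-h,h)$. Let $\ell_j:=K_1a_j^{-2/m}$. If $K_1$ is large, then on each of these slices the mean of $u$ over $B'_{\ell_j}$ is at most $\frac124^{-\mu}a_j$. For large $j$ we have $r_j\leq\ell_j\leq h$. For $t\in I_j$, estimate \eqref{est:lower} and Poincar\'e's inequality then give
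$$\int_{B'_{\ell_j}}|Du|^p\,dx'\gtrsim a_j^pr_j^m\ell_j^{-p}$$
on these slices. Let $Z_j:=B'_{\ell_j}\times(-h,h)\times I_j$, which lies in $Q_\rho$ for large $j$. Integration in $x_n$ and $t$ yields
\begin{equation}\label{est:conc}
\iint_{Z_j}|Du|^p\gtrsim a_j^q\delta_jr_j^m\Bigl(\frac{r_j}{\ell_j}\Bigr)^p\gtrsim a_j^{-\varsigma(1+\frac pm)}.
\end{equation}
On the other hand, each of the three regularity properties in $Q_\rho$ would bound this integral from above.
\begin{itemize}
\item If $Du\in L^\infty_tL^p_x$, the integral is $\lesssim\delta_j\lesssim a_j^{-2p/m}$.
\item If $V(Du)\in L^2_tW^{1,2}_x$, it is $\lesssim\ell_j\lesssim a_j^{-2/m}$. Here we use H\"older's inequality on each slice and the embedding $W^{1,2}(B'_h)\subset L^{2m/(m-1)}(B'_h)$, with the exponent $\infty$ if $m=1$.
\item If $Du\in L^{p(1+2/n)}$, it is $\lesssim|Z_j|^{2/(n+2)}\lesssim a_j^{-4/(n+2)}$.
\end{itemize}
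In all three cases the integral is $\lesssim a_j^{-1/n}$. By \eqref{def:s}, this contradicts \eqref{est:conc} as $j\to\infty$.
\end{proof}

\end{document}
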